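\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\hook}{\mathbin{\lrcorner}}

\title{Abelian Calabi-Yau threefolds: rational multisections and the Hilbert property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $X$ be a smooth projective variety over a number field $k$. Once the rational points of $X$ are known to be Zariski dense, one wants to know whether finitely many covers can account for them. By a \emph{cover} we mean a finite surjective morphism from a normal variety. We say that $X$ has the \emph{Hilbert property} over $k$ if
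\[
X(k)\setminus \bigcup_i \pi_i(Y_i(k))
\]
is Zariski dense for every finite collection of covers $\pi_i\colon Y_i\to X$ of degree at least two. It has the \emph{weak Hilbert property} if this holds for every finite collection of ramified covers \cite{CZ17}. The two notions agree when $X$ is simply connected. They hold \emph{potentially} if they hold over a finite extension of $k$.

A conjecture of Campana and Corvaja--Zannier \cite[Conjecture 1.7]{CDJLZ} predicts the potential weak Hilbert property for all varieties of Kodaira dimension zero. The known cases include:
\begin{itemize}
\item abelian varieties \cite{CDJLZ};
\item Enriques surfaces \cite{GM23};
\item K3 surfaces with two elliptic fibrations \cite{GM24}, following \cite{CZ17, Dem21}.
\end{itemize}

This paper is about Calabi-Yau threefolds $X$ with an abelian surface fibration $f\colon X\to\PP^1$. Bogomolov, Halle, Pazuki and Tanimoto \cite[Theorem 1.2]{BHPT} proved potential density for $X$ under two assumptions: $f$ has a section, and $X$ birationally carries a second fibration whose general fiber is not contracted by $f$. We strengthen their conclusion to the weak Hilbert property when the second fibration is by elliptic curves or abelian surfaces. We also show that, with no second fibration at all, the weak Hilbert property holds up to a single exceptional cover.

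We say that $f$ has \emph{no multiple fibers} if every geometric fiber has a component of multiplicity one. This is automatic when $f$ has a section. In the three theorems below, $X$ is a Calabi-Yau threefold over a number field $k\subset\CC$, and $f\colon X\to\PP^1$ is an abelian surface fibration with no multiple fibers. The geometric input is the existence of rational curves with the largest possible effect on fundamental groups.

\begin{thm}\label{thm: curve}
Let $B\subset \PP^1$ be a dense open subset over which $f$ is smooth, and put $U=f^{-1}(B)$. There is a rational curve $P\colon \PP^1\to X$, defined over $\bar k$, such that the sequence
\[
\pi_1(P^{-1}(U))\to\pi_1(U)\to\pi_1(X)\to 1
\]
is exact.
\end{thm}

For a finite morphism $\phi\colon\PP^1\to\PP^1$, let $X_\phi=X\times_{\PP^1,\phi}\PP^1$ be the base change of $f$.

\begin{thm}\label{thm: single}
Let $\Sigma\subset\PP^1(\bar k)$ be finite. There are arbitrarily large integers $d$ for which one can find a finite extension $k'/k$ and a morphism $\phi\colon\PP^1\to\PP^1$ of degree $d$, defined over $k'$ and \'etale over $\Sigma$, with the following property.

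Let $L/k'$ be a finite extension, and let $\pi_i\colon Y_i\to X_L$ be finitely many ramified covers, none of which factors through $X_\phi\to X$ over $\bar k$. Then $X(L)\setminus\bigcup_i\pi_i(Y_i(L))$ is Zariski dense in $X$.
\end{thm}

In particular, over one number field, the rational points escape every finite collection of ramified covers whose degrees are not divisible by $d$. The empty collection already gives \cite[Theorem 1.2]{BHPT} without its second fibration. The role of a second fibration is now to remove the exception.

\begin{thm}\label{thm: double}
Suppose that there is a dominant rational map $g\colon X_{\bar k}\dashrightarrow S$ whose general fiber is birational to an elliptic curve or to an abelian surface, and is not contained in a fiber of $f$. Then $X$ has the potential weak Hilbert property. If $X$ is simply connected, it has the potential Hilbert property.
\end{thm}

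There is no hypothesis on Mordell-Weil groups, on reducible fibers, or on the singular fibers of $g$. Theorem~\ref{thm: double} applies to all six families of examples in \cite{BHPT}, and gives for instance quintic threefolds with the potential Hilbert property.

\begin{rmk}
We do not prove the conjecture for all abelian Calabi-Yau threefolds. Multiple fibers are excluded, and without a second fibration we cannot remove the cover $X_\phi$; compare the K3 surfaces with a unique elliptic fibration left open in \cite{GM24}. The second fibration in \cite{BHPT} may also have K3 fibers. In that case Theorem~\ref{thm: single} applies, but we obtain the Hilbert property only under the extra conditions of Proposition~\ref{prop: K3}.
\end{rmk}

Producing points from a nondegenerate multisection is the method of \cite{BT00, HT00}. The use of two fibrations for the Hilbert property is due to Corvaja--Zannier \cite{CZ17} and Demeio \cite{Dem21}. Their argument does not see covers branched only along divisors that are vertical for both fibrations. For K3 surfaces such covers are treated in \cite{GM23, GM24} using lattice theory; here they are handled by Theorem~\ref{thm: curve}. That theorem is an analogue of a result of Koll\'ar for rationally connected varieties \cite{Kol00}, but we have no free curves to deform. Instead we vary $\phi$ and apply Green's density criterion to $H^2(X_\phi)$. As in \cite{Voi06}, the criterion provides a whole open cone of classes, in which we can then impose integral conditions.

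Section~\ref{sec: general} contains the arithmetic lemmas. Theorem~\ref{thm: curve} is proved in Section~\ref{sec: curves}, and Theorems~\ref{thm: single} and~\ref{thm: double} in Section~\ref{sec: hilbert}. Sections~\ref{sec: GP} and~\ref{sec: Schoen} give examples.

\section{Generalities}\label{sec: general}

\subsection{Conventions}
Varieties are geometrically integral, and $\pi_1$ denotes the topological fundamental group of the complex points. A \emph{Calabi-Yau threefold} is a smooth projective threefold with $\omega_X\cong\cO_X$ and $h^1(\cO_X)=0$. By duality, $h^2(\cO_X)=0$ as well.

In this section $L$ is a number field. An $L$-point \emph{lifts} to a cover $Y$ if it is in the image of $Y(L)$. A normal integral $L$-scheme of finite type which is not geometrically integral has no $L$-points, so such schemes can be ignored in questions of lifting.

\subsection{Torsors under abelian schemes}\label{subsec: torsors}
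Let $S$ be a smooth variety over $L$, and let $g\colon V\to S$ be a projective torsor under an abelian scheme $A\to S$. A closed point of the generic fiber, with geometric points $y_1,\dots,y_m$, defines a rational map $\mu(x)=\sum(x-y_i)$ from $V$ to $A$. By Weil's extension theorem this is a morphism
\[
\mu\colon V\to A,\qquad \mu(x+a)=\mu(x)+ma,
\]
and it is finite \'etale. Let $\Lambda$ be the fundamental group of a fiber. The zero section gives $\pi_1(A)=\Lambda\rtimes\pi_1(S)$, and $\mu_*$ is multiplication by $m$ on $\Lambda$. In particular, $\Lambda$ is a subgroup of $\pi_1(V)$.

We call a cover of $V$ \emph{vertical} if it is \'etale over the generic fiber of $g$. The other covers are controlled by the following theorem.

\begin{thm}[{\cite[Theorem 1.3]{CDJLZ}}]\label{thm: CDJLZ}
Let $A_0$ be an abelian variety over $L$, let $\Omega\subset A_0(L)$ be a Zariski dense subgroup, and let $Y_i\to A_0$ be finitely many ramified covers. Then there is a coset of a finite index subgroup of $\Omega$ no point of which lifts to any $Y_i$.
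\end{thm}

The next lemma is in the spirit of the fibration theorems of \cite{Jav22, Pet25}.

\begin{lemma}\label{lemma: fiber}
Let $Y_i\to V$ be finitely many covers. There is a dense open $S'\subset S$ with the following property. Suppose that $s\in S'(L)$, that $V_s(L)$ is Zariski dense in $V_s$, and that some $x\in V_s(L)$ lifts to none of the vertical $Y_i$. Then the points of $V_s(L)$ which lift to none of the $Y_i$ are Zariski dense in $V_s$.
\end{lemma}

\begin{proof}
The geometric generic fiber of $Y_i\to S$ is normal, and its components are Galois conjugate. If $Y_i$ is not vertical, all these components are therefore ramified covers of the geometric generic fiber of $g$. Choose $S'$ so that this description holds for every fiber over $S'$, and so that the vertical $Y_i$ are \'etale over $g^{-1}(S')$.

Make $V_s$ an abelian variety with origin $x$. For a suitable $N$, the pullback by $[N]$ of each vertical $Y_{i,s}$ is a geometrically trivial \'etale cover. It is thus the product of $V_s$ with a finite $L$-scheme, and all its fibers over $L$-points are isomorphic. Hence no point of $\Omega=N\cdot V_s(L)$ lifts to a vertical $Y_i$. Now apply Theorem~\ref{thm: CDJLZ} to $\Omega$ and to the components of the remaining $Y_{i,s}$.
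\end{proof}

\subsection{Specialization}
We use Serre's Frattini argument to find fibers with many points.

\begin{lemma}\label{lemma: specialization}
Let $W$ be a smooth variety over $L$, and let $P\colon W\to V$ be a morphism such that $P_*\pi_1(W)$ contains a finite index subgroup of $\Lambda$. There are finitely many \'etale covers $W_j\to W$ of degree at least two such that, if $w\in W(L)$ lifts to none of them, then $L$-points are Zariski dense in the fiber of $g$ through $P(w)$.
\end{lemma}

\begin{proof}
Put $Q=\mu\circ P$ and fix a prime $\ell$. The compatible systems of $\ell$-power division points of $Q$ form a torsor under $T_\ell A=\Lambda\otimes\ZZ_\ell$. The arithmetic \'etale fundamental group of $W$ acts on it by affine maps. The image $\mathcal G$ is a compact $\ell$-adic Lie group, and by hypothesis it contains an open subgroup of the group of translations.

The Frattini subgroup of $\mathcal G$ is open \cite[\S10.6]{Ser97}. So $\mathcal G$ has finitely many maximal open subgroups, and every proper closed subgroup lies in one of them. Let $W_j$ be the corresponding covers. If $w$ lifts to none of them, the image of $\mathrm{Gal}(\bar L/L)$ at $w$ is all of $\mathcal G$.

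Put $s=g(P(w))$, and let $A'\subset A_s$ be the identity component of the Zariski closure of $\ZZ Q(w)$. The image of $Q(w)$ in $A_s/A'$ has finite order $n$, so $n$ times any of its $\ell$-power division points is $\ell$-power torsion. A Galois element acting as the translation by $\tau\in T_\ell A_s$ fixes the $\ell$-power torsion. Hence $n\tau$ maps to zero in $T_\ell(A_s/A')$. As these $\tau$ fill an open subgroup, $A'=A_s$. Thus $P(w)+\ZZ Q(w)$ is dense in $V_s$.
\end{proof}

\begin{prop}\label{prop: criterion}
Let $P\colon W\to V$ be as in Lemma~\ref{lemma: specialization}. Assume that $W$ has the Hilbert property over $L$ and dominates $S$. Let $Y_i\to V$ be finitely many covers, and assume that $P$ does not lift to a rational map $W\dashrightarrow Y_i$ for any vertical $Y_i$. Then the points of $V(L)$ which lift to none of the $Y_i$ are Zariski dense.
\end{prop}

\begin{proof}
Over a dense open subset of $W$, the pullbacks of the vertical $Y_i$ are finite \'etale with no component of degree one. The Hilbert property gives a dense set of $w\in W(L)$ lifting neither to these pullbacks nor to the $W_j$. For such $w$ with $g(P(w))\in S'$, apply Lemma~\ref{lemma: fiber} to $x=P(w)$. The points $g(P(w))$ are dense in $S$, which gives the result.
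\end{proof}

\section{Rational multisections of abelian Calabi-Yau threefolds}\label{sec: curves}

In this section $X$, $f$, $B$ and $U$ are as in Theorem~\ref{thm: curve}, and we work over $\CC$. Write $B=\PP^1\setminus\{s_1,\dots,s_n\}$. The map $U\to B$ is a torsor under the abelian scheme $A=\mathrm{Aut}^0(U/B)$, and we use the notation $\mu,m,\Lambda$ of \S\ref{subsec: torsors}. We fix an open disc $\Delta$ whose closure lies in $B$.

\subsection{Fundamental groups}
Put $\Gamma=\pi_1(B)$ and $\Pi=\pi_1(U)$, so that $\Pi/\Lambda=\Gamma$. Since $b_1(X)=0$, the global invariant cycle theorem \cite{Del71} shows that no nonzero linear form on $\Lambda$ is $\Gamma$-invariant. In particular $n\geq 2$.

Choose standard loops $\gamma_i$ around the $s_i$, lying outside $\Delta$, whose product $\gamma_1\cdots\gamma_n$ is the boundary loop. Let $T_i$ be the action of $\gamma_i$ on $\Lambda$. As $f$ has no multiple fibers, it has a holomorphic section near $s_i$. This gives a lift $\tilde\gamma_i\in\Pi$ of $\gamma_i$. Define
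\[
\Lambda_i=\Lambda\cap(T_i-1)\Lambda_\QQ,\qquad \Lambda_0=\Lambda_1+\dots+\Lambda_n,\qquad \Pi_0=\langle\Lambda_0,\tilde\gamma_1,\dots,\tilde\gamma_n\rangle\subset\Pi .
\]
The lattice $\Lambda_i$ is the common kernel of the $T_i$-invariant linear forms, so $\Lambda_0$ has finite index in $\Lambda$. The group $\Pi$ is generated by $\Lambda$ and the $\tilde\gamma_i$, and $(T_i-1)\Lambda\subset\Lambda_0$. Hence $\Pi_0$ is normal.

\begin{lemma}\label{lemma: pi1}
\begin{enumerate}
\item The group $\pi_1(X)$ is a finite quotient of $\Lambda$.
\item The kernel of $\Pi\to\pi_1(X)$ is contained in $\Pi_0$.
\item In $\Lambda\rtimes\Gamma$ we have $\mu_*\tilde\gamma_i=(c_i,\gamma_i)$ with $c_i\in\Lambda_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $\tilde\gamma_i$ die in $\pi_1(X)$, so this group is a quotient of the finite group of coinvariants of $\Lambda$. This proves (1).

Let $M$ be the preimage of a small disc around $s_i$, either in $X$ or in a smooth projective model of $A$ over $\PP^1$. By the local invariant cycle theorem \cite{Cle77}, every $T_i$-invariant linear form on $\Lambda_\QQ$ comes from $H^1(M,\QQ)$. So the kernel of $\Lambda\to\pi_1(M)$ lies in $\Lambda_i$.

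Take $M\subset X$. If an element $z\tilde\gamma_i^a$ of $\pi_1(M\cap U)$, with $z\in\Lambda$, dies in $\pi_1(M)$, then so does $z$, and $z\in\Lambda_i$. Now (2) follows from van Kampen's theorem. In the model of $A$, both the zero section and the image under $\mu$ of our local section extend over $s_i$. Thus $(0,\gamma_i)$ and $(c_i,\gamma_i)$ die in $\pi_1(M)$, which gives (3).
\end{proof}

\subsection{Holomorphic forms}
For $d\geq2$, let $\cR_d$ be the complex manifold of maps $\phi\colon C=\PP^1\to\PP^1$ of degree $d$ with $2d-2$ distinct critical values, all in $\Delta$. The threefolds $X_\phi$ form a smooth projective family over $\cR_d$. We denote the projections by $h\colon X_\phi\to C$ and $\pr\colon X_\phi\to X$.

Define a vector bundle $\cE$ on $\PP^1$ by letting $\cE\otimes\omega_{\PP^1}\subset f_*\Omega^2_X$ be the subsheaf of forms vanishing on the general fiber. If $t$ is a local coordinate on $\PP^1$, the wedge product with $dt$ defines a map $f_*\Omega^1_X\to\cE$ which is independent of $t$. Let $\cN\subset\cE$ be its image.

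Over $B$ we have $\cE=f_*\Omega^1_{U/B}$, and $\cN$ is the kernel of the Kodaira-Spencer map
\[
\theta\colon\cE|_B\to R^1f_*\cO_U\otimes\omega_B .
\]
So $\cN|_B$ is a subbundle of $\cE|_B$, of rank $0$, $1$ or $2$. The corresponding sheaves for $h$ are $\phi^*\cE$ and $\phi^*\cN$. Over $B$ this follows from the description just given, and near the $s_i$ it holds because $\phi$ is \'etale.

\begin{lemma}\label{lemma: forms}
\begin{enumerate}
\item We have $\cE\cong\cO(1)^2$ and $H^0(\Omega^2_{X_\phi})=H^0(C,\phi^*\cE\otimes\omega_C)$.
\item The bundle $\cN$ is a sum of line bundles $\cO(-a_i)$ with $a_i\geq1$.
\item Suppose that $\cN$ has rank two. Then some $x\in H^0(\cN^\vee(-1))$ has nonconstant direction, when the projectivized fibers of $\cN^\vee|_B=\cE^\vee|_B$ are identified with one another by means of \textup{(1)}.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) As $\omega_X\cong\cO_X$, Koll\'ar's theorems \cite[Theorem 2.1, Proposition 7.6]{Kol86} show that $R^1f_*\cO_X$ is locally free and that $R^2f_*\cO_X\cong\cO(-2)$. By the Leray spectral sequence and $h^1(\cO_X)=h^2(\cO_X)=0$, the bundle $R^1f_*\cO_X$ has no cohomology, so it is $\cO(-1)^2$.

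Flat base change gives $H^0(R^2h_*\cO_{X_\phi})=0$ and $h^2(\cO_{X_\phi})=2d-2$. By Hodge symmetry, all holomorphic $2$-forms on $X_\phi$ vanish on the smooth fibers, and $h^0(\phi^*\cE\otimes\omega_C)=2d-2$. Writing $\cE=\cO(b_1)\oplus\cO(b_2)$, we get $\sum_i\max(b_id-1,0)=2d-2$ for all $d\geq2$. Hence $b_1=b_2=1$.

(2) Every fiber has a reduced component, so the kernel of $f_*\Omega_X^1\to\cN$ is $\omega_{\PP^1}$. The map $H^1(\omega_{\PP^1})\to H^1(f_*\Omega^1_X)$ is injective, because the class of a fiber in $H^1(\Omega^1_X)$ is nonzero. Since $H^0(\Omega^1_X)=0$, we get $H^0(\cN)=0$.

(3) Suppose that all sections have constant direction. Let $x_1,x_2$ be nonzero sections of the two summands of $\cN^\vee(-1)$. If $a_2\geq2$, we can arrange that $tx_2$ is also a section, where $t$ is an affine coordinate. But $x_1$, $x_2$, $x_1+x_2$ and $x_1+tx_2$ cannot all have constant direction. The same applies to $a_1$, so $a_1=a_2=1$. The inclusion $\cO(-1)^2\to\cO(1)^2$ is then a quadratic form times a constant matrix. Thus $\cN=\cE(-E)$ for an effective divisor $E$ of degree two.

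Since $\theta=0$, the Gauss-Manin connection preserves $\cE|_B$. The monodromy is finite, because it preserves a lattice and the Hodge metric. The exterior derivative on $X$ extends the connection to a map $\cN\to\cE\otimes\omega_{\PP^1}$ on all of $\PP^1$, so there are no poles outside $E$. As $H^1=H^{1,0}\oplus\overline{H^{1,0}}$ on each fiber, the action of $\Gamma$ on $\Lambda$ factors through the cyclic group $\pi_1(\PP^1\setminus E)$. Hence $A$ becomes constant, with fiber $A_0$, after a cyclic base change $\psi\colon\PP^1\to\PP^1$.

For $a\in A_0$, the preimage of the constant section $a$ under $\mu$ is an $A_0[m]$-torsor over $\psi^{-1}(B)$. Near each puncture, a local section of $f$ gives a section $y$ of $\psi^*U$ such that $\mu\circ y$ extends holomorphically to a map into $A_0$. Translating $y$ by a local $m$-th division point of $a-\mu\circ y$ trivializes the torsor near that puncture. The torsor is therefore unramified over $\PP^1$, and its components are rational curves. As $a$ varies their images cover $U$, which is impossible because $\omega_X\cong\cO_X$.
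\end{proof}

\subsection{The infinitesimal criterion}
The number of critical values of $\phi$ equals $h^{0,2}(X_\phi)$. We show that moving them imposes independent conditions on a suitable class.

\begin{prop}\label{prop: green}
For every $d\geq2$ there are $\phi\in\cR_d$ and $\xi\in H^{1,1}(X_\phi)$ such that the map
\[
T_\phi\cR_d\to H^{0,2}(X_\phi),\qquad v\mapsto\kappa(v)\hook\xi,
\]
is surjective, where $\kappa$ is the Kodaira-Spencer map of the family $(X_\phi)$.
\end{prop}

\begin{proof}
Choose distinct points $t_1,\dots,t_{2d-2}\in\Delta$. If $\cN$ has rank two, choose them so that the section $x$ of Lemma~\ref{lemma: forms} is nonzero at each of them and has different directions at $t_1$ and $t_2$. By Riemann's existence theorem, some $\phi\in\cR_d$ has these critical values. Let $p_j$ be its critical points, and put $Y=X_\phi$ and $F_j=h^{-1}(p_j)$. Near $p_j$ take coordinates in which $\phi$ is $t=u^2$, and use $du$ to trivialize $\omega_C$. A form $\Omega\in H^0(\Omega^2_Y)\cong H^0(\cO(d-2))^2$ then has values $\Omega(p_j)\in\cE_{t_j}$.

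\smallskip
\emph{Step 1: the Kodaira-Spencer classes.}
The class $\kappa(v)$ of $v\in T_\phi\cR_d=H^0(\phi^*T_{\PP^1})$ is the coboundary of the image of $v$ in the last term of
\[
0\to T_Y\to\pr^*T_X\to h^*(\phi^*T_{\PP^1}/T_C)\cong\bigoplus_j\cO_{F_j}\to0 .
\]
Since $H^1(T_C)=0$, the image of $\kappa$ is spanned by the coboundaries $\kappa_j$ of the generators of the $H^0(\cO_{F_j})$. In local coordinates $\pr$ is $(u,z_1,z_2)\mapsto(u^2,z_1,z_2)$. Hence $\pr^*T_X\subset T_Y(\sum F_j)$, and the $j$-th generator is a section $v_j$ of $T_Y(F_j)|_{F_j}$ given locally by $u^{-1}\partial_u$.

Let $\delta$ be the coboundary map of
\[
0\to\Omega^1_Y\to\Omega^1_Y\Big(\sum F_j\Big)\to\bigoplus_j\Omega^1_Y(F_j)|_{F_j}\to0 .
\]
For $e\in\cE_{t_j}=H^0(\Omega^1_{F_j})$, the product $du\wedge e$ is a well defined section of $\Omega^2_Y|_{F_j}$. Put $\Psi_j(e)=\delta(v_j\hook(du\wedge e))\in H^1(\Omega^1_Y)$. Contraction with $\Omega$ commutes with coboundaries, and $\Omega$ equals $du\wedge\Omega(p_j)$ along $F_j$. Therefore
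\begin{equation}\label{eq: KS}
\kappa_j\hook\Omega=\Psi_j(\Omega(p_j)).
\end{equation}

\smallskip
\emph{Step 2: reduction to linear algebra.}
Consider tuples $(\ell_j)$ of linear forms $\ell_j\in\cE_{t_j}^\vee$. We call such a tuple
\begin{itemize}
\item \emph{separating} if no nonzero $\Omega$ satisfies $\ell_j(\Omega(p_j))=0$ for all $j$;
\item \emph{admissible} if there is $\eta\in H^0(\phi^*\cN^\vee\otimes\omega_C)$ such that $\ell_j$ restricts to $\eta(p_j)$ on $\cN_{t_j}$ for all $j$.
\end{itemize}
We claim that it suffices to find a tuple with both properties.

Suppose that $\sum\Psi_j(e_j)=0$. Then the $v_j\hook(du\wedge e_j)$ are the polar parts of a section of $\Omega^1_Y(\sum F_j)$. Restricting it to the fibers gives a section $\alpha$ of $\phi^*\cN(\sum p_j)$ with polar parts $e_j/u$. If $(\ell_j)$ is admissible, the residue theorem for $\langle\eta,\alpha\rangle$ gives $\sum\ell_j(e_j)=0$. So there is a single linear form $\ell$ on $H^{1,1}(Y)$ with $\ell_j=\ell\circ\Psi_j$ for all $j$.

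Let $H$ be the pullback of an ample class on $X$. The pairing $(a,b)=\int_Y abH$ on $H^2(Y)$ is flat in our family, and it is nondegenerate by the hard Lefschetz theorem. Write $\ell=(\xi,\cdot)$ with $\xi\in H^{1,1}(Y)$. By flatness and \eqref{eq: KS},
\[
(\kappa_j\hook\xi,\Omega)=-(\xi,\kappa_j\hook\Omega)=-\ell_j(\Omega(p_j)).
\]
If $(\ell_j)$ is also separating, the $\kappa_j\hook\xi$ span $H^{0,2}(Y)$. This proves the claim.

\smallskip
\emph{Step 3: separating tuples.}
Being separating is a Zariski open condition, unchanged by rescaling each $\ell_j$. We show that any nonzero $\ell_1,\dots,\ell_d$ which are not all proportional can be completed to a separating tuple. Here directions are compared by means of $\cE\cong\cO(1)^2$.

Up to scale, the evaluations at $p_1,\dots,p_d$ satisfy exactly one linear relation on $H^0(\cO(d-2))$, and all its coefficients are nonzero. A relation between the conditions $\ell_j(\Omega(p_j))=0$ for $j\leq d$ would thus make these $\ell_j$ proportional. So the conditions are independent, and they define a locally free subsheaf of $\cO(d-2)^2$ with $h^0=d-2$. If a vector bundle on $\PP^1$ has a nonzero section, its sections have no common zero. Hence we can choose $\ell_{d+1},\dots,\ell_{2d-2}$ successively so that each lowers $h^0$ by one.

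\smallskip
\emph{Step 4: admissible tuples.}
If $\cN=0$, every tuple is admissible. If $\cN$ has rank one, then $\phi^*\cN^\vee\otimes\omega_C$ has degree at least $d-2\geq0$, so it has a section vanishing at no $p_j$. A general tuple is then admissible after rescaling. In both cases Step 3 finishes the proof.

Suppose that $\cN$ has rank two. Complete $\ell_j=x(t_j)$, $j\leq d$, to a separating tuple. Let $\beta$ be a section of $\phi^*\cO(1)\otimes\omega_C\cong\cO(d-2)$ vanishing exactly at the $p_j$ with $j>d$. The summands of $\phi^*\cN^\vee\otimes\omega_C$ have degree at least $d-2$, so this bundle has a section $\eta'$ with $\eta'(p_j)=\ell_j$ for $j>d$. Put
\[
\eta=\beta\,\phi^*x+\epsilon\eta'.
\]
Then $\eta(p_j)=\epsilon\ell_j$ for $j>d$. For $j\leq d$, the value $\eta(p_j)$ tends to a nonzero multiple of $\ell_j$ as $\epsilon\to0$. So the admissible tuple $(\eta(p_j))$ is separating for small $\epsilon\neq0$.
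\end{proof}

\subsection{From Hodge classes to sections}
Let $\cR\subset\cR_d$ be a small contractible neighborhood of the point given by Proposition~\ref{prop: green}. For $\phi\in\cR$ put $C^\circ=\phi^{-1}(B)$ and $\Gamma_C=\pi_1(C^\circ)$. We identify these groups, and the groups $H^2(X_\phi,\ZZ)$, as $\phi$ varies in $\cR$.

The surface $C^\circ$ is obtained from $\phi^{-1}(\overline\Delta)$, a sphere with $d$ holes, by attaching $d$ copies of $B\setminus\Delta$. Therefore
\begin{equation}\label{eq: presentation}
\Gamma_C=\Big\langle\gamma_{ij}\ (1\leq i\leq n,\ 1\leq j\leq d)\ \Big|\ \prod_{j=1}^d(\gamma_{1j}\cdots\gamma_{nj})=1\Big\rangle,\qquad\phi_*\gamma_{ij}=\gamma_i .
\end{equation}
A class in $H^1(\Gamma_C,\Lambda_\RR)$ is \emph{parabolic} if it vanishes on each $\langle\gamma_{ij}\rangle$. Equivalently, a cocycle representing it sends $\gamma_{ij}$ into $\Lambda_i\otimes\RR$. Let $H^1_{\mathrm{par}}$ be the real vector space of parabolic classes.

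A section $Q$ of $\phi^*A$ over $C^\circ$ induces a homomorphism $Q_*\colon\Gamma_C\to\Lambda\rtimes\Gamma$. Its first component is a cocycle, whose class $[Q]\in H^1(\Gamma_C,\Lambda)$ is additive in $Q$.

\begin{prop}\label{prop: cone}
There is a nonempty open cone $\mathcal C\subset H^1_{\mathrm{par}}$ with the following property. Every rational class in $\mathcal C$ has a positive multiple of the form $[Q]$, where $Q$ is an algebraic section of $\phi^*A$ for some $\phi\in\cR$.
\end{prop}

\begin{proof}
Let $\mathcal C'\subset H^2(X_\phi,\RR)$ be the cone of classes which are of type $(1,1)$ at some point of $\cR$. Green's criterion \cite[\S5.3.4]{Voi03} says that the surjectivity in Proposition~\ref{prop: green} implies that $\mathcal C'$ has nonempty interior.

Let $H_0\subset H^2(X_\phi,\RR)$ be the kernel of the restriction to a smooth fiber. Since $\Gamma_C\to\Gamma$ is onto, the global invariant cycle theorem gives $H^2(X_\phi,\RR)=H_0+\pr^*H^2(X,\RR)$. Classes pulled back from $X$ are everywhere of type $(1,1)$, because $h^{2,0}(X)=0$. So $\mathcal C'\cap H_0$ has nonempty interior in $H_0$.

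Fix an isogeny $\mathrm{Pic}^0(U/B)\to A$. Together with the Leray spectral sequence over $C^\circ$, it gives a linear map, defined over $\QQ$,
\[
\varepsilon\colon H_0\to H^1(C^\circ,R^1h_*\RR)\cong H^1(\Gamma_C,\Lambda_\RR).
\]
As $H^2(C^\circ)=0$, its kernel consists of the classes vanishing on $h^{-1}(C^\circ)$. These are combinations of components of fibers, and are everywhere of type $(1,1)$.

The image of $\varepsilon$ is $H^1_{\mathrm{par}}$. Indeed, by the Clemens-Schmid sequence \cite{Cle77}, a class in $H_0$ is a combination of fiber components near each fiber, so its image is parabolic. Conversely, a parabolic class comes from $H^1_c(C^\circ,R^1h_*\RR)$, hence from $H^2_c(h^{-1}(C^\circ),\RR)$, hence from $H_0$.

Let $\mathcal C$ be the interior of $\varepsilon(\mathcal C'\cap H_0)$. Every rational preimage of a rational class $\lambda\in\mathcal C$ is of type $(1,1)$ at some $\phi\in\cR$. By the Lefschetz theorem, a multiple of it is the Chern class of a line bundle on $X_\phi$. This bundle defines a section of $\mathrm{Pic}^0$ over $C^\circ$, whose class is, up to sign, the Leray image of the Chern class. Its image under the isogeny, or the opposite of this image, is the required section.
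\end{proof}

\subsection{Conclusion}
Let $Z=\Lambda_1\oplus\dots\oplus\Lambda_n$, let $r$ be its rank, and put $d_0=(2r+2)[\Lambda:\Lambda_0]$. The following statement contains Theorem~\ref{thm: curve}.

\begin{thm}\label{thm: multisection}
For every positive multiple $d$ of $d_0$ there is a morphism $P\colon C=\PP^1\to X$, defined over $\bar k$, such that $\phi=f\circ P$ belongs to $\cR_d$ and
\[
P_*\Gamma_C=\Pi_0=\ker(\Pi\to\pi_1(X)).
\]
\end{thm}

\begin{proof}
We first construct the homomorphism $P_*$. Put $w=\tilde\gamma_1\cdots\tilde\gamma_n\in\Lambda$, and define
\[
\sigma\colon Z\to\Lambda,\qquad \sigma(y_1,\dots,y_n)=\sum_iT_1\cdots T_{i-1}y_i .
\]
The $i$-th term is congruent to $y_i$ modulo $\Lambda_1+\dots+\Lambda_{i-1}$, so $\sigma(Z)=\Lambda_0$. Let $z=(z_1,\dots,z_d)\in Z^d$, and write $z_j=(z_{1j},\dots,z_{nj})$. By \eqref{eq: presentation}, the formula $\rho_z(\gamma_{ij})=z_{ij}\tilde\gamma_i$ defines a homomorphism $\rho_z\colon\Gamma_C\to\Pi$ exactly when
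\begin{equation}\label{eq: relation}
\sum_j\sigma(z_j)+dw=0 .
\end{equation}
The cocycle of $\mu_*\circ\rho_z$ sends $\gamma_{ij}$ to $mz_{ij}+c_i$. Its class $\lambda_z\in H^1(\Gamma_C,\Lambda)$ is parabolic, by Lemma~\ref{lemma: pi1}(3).

Let $e_1,\dots,e_r$ be a basis of $Z$. Since $dw\in\Lambda_0$, there is $y\in Z$ with $\sigma(y)=-dw$. Define a solution $z'$ of \eqref{eq: relation} by
\[
z'_{r+j}=e_j\quad(1\leq j\leq r),\qquad z'_{d-1}=y-\sum_je_j,
\]
all other entries being zero. This makes sense because $d\geq2r+2$.

The real solutions of the homogeneous equation $\sum\sigma(z_j)=0$ are exactly the parabolic cocycles, so they surject onto $H^1_{\mathrm{par}}$. Choose an integral solution $z''$ whose class lies in $\mathcal C$ and such that the elements $z''_j-z''_d$, for $j\leq r$, are linearly independent. The second condition is Zariski open, and it is nonempty because the equation can always be solved for $z''_{d-1}$. Let $I$ be the index in $Z$ of the subgroup generated by these $r$ elements.

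Let $N$ be a large multiple of $I$, and put $z=z'+Nz''$. This solves \eqref{eq: relation}, and the real class of $\lambda_z=\lambda_{z'}+mN[z'']$ lies in $\mathcal C$.

We claim that the image of $\rho_z$ is $\Pi_0$. Let $Z'\subset Z$ be generated by all the differences $z_j-z_d$. Those with $j\leq r$ show that $NIZ\subset Z'$, hence $N^2Z\subset Z'$. Those with $r<j\leq2r$ show that $Z'+NZ=Z$. Therefore $Z'=Z$. The image of $\rho_z$ contains $\rho_z(\gamma_{ij}\gamma_{id}^{-1})=z_{ij}-z_{id}$. So it contains every $\Lambda_i$, and then every $\tilde\gamma_i$. This proves the claim.

By Proposition~\ref{prop: cone} there are $\phi\in\cR$, a section $Q$ of $\phi^*A$ and an integer $\nu\geq1$ with $[Q]=\nu\lambda_z$. After replacing $Q$ and $\nu$ by multiples, this equality holds in integral cohomology. It says that $Q_*$ is conjugate to $([\nu]\circ\mu)_*\circ\rho_z$. By the lifting criterion for the finite \'etale cover $[\nu]\circ\mu\colon U\to A$, the map $Q\colon C^\circ\to A$ lifts to a morphism $P\colon C^\circ\to U$ with $P_*$ conjugate to $\rho_z$. It extends to $C$, and $P_*\Gamma_C=\Pi_0$. As $C$ is simply connected, $\Pi_0$ lies in the kernel of $\Pi\to\pi_1(X)$. Lemma~\ref{lemma: pi1}(2) gives equality.

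Finally, the scheme $\mathrm{Hom}(\PP^1,X)$ is locally of finite type over $k$, so its $\bar k$-points are dense in its complex points for the analytic topology. Both conclusions are stable under small deformations of $P$. Hence $P$ can be chosen over $\bar k$.
\end{proof}

\section{The Hilbert property on Calabi-Yau threefolds}\label{sec: hilbert}

\subsection{One fibration}

\begin{lemma}\label{lemma: nolift}
Let $P$ and $\phi$ be as in Theorem~\ref{thm: multisection}. Let $Y\to X_\CC$ be a cover which is \'etale over the generic fiber of $f$, and suppose that $P$ lifts to $Y$. Then $Y\to X_\CC$ is \'etale or factors through $X_\phi$.
\end{lemma}

\begin{proof}
Let $Y\to C'\to\PP^1$ be the Stein factorization. The lift of $P$ makes $\phi$ factor through $C'$. The monodromy group of $\phi$ is transitive and generated by transpositions. It is thus the full symmetric group, and $\phi$ has no proper intermediate covers. If $C'=C$, then $Y\to X$ factors through $X_\phi$. So we may assume that $Y\to\PP^1$ has connected fibers.

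Let $D\subset B$ be a small disc around a point $a\in B$, and put $D^*=D\setminus\{a\}$. Over $f^{-1}(D^*)$ the cover $Y$ is unramified and connected. It is Galois there, because $\pi_1(f^{-1}(D^*))=\Lambda\times\ZZ$ is abelian. As $d\geq3$, the map $\phi$ is unramified at some point $p$ above $a$. The image under $P$ of a small loop around $p$ generates the kernel of $\pi_1(f^{-1}(D^*))\to\pi_1(f^{-1}(D))$, and it lifts to a closed loop in $Y$. So the cover extends to an unramified cover of $f^{-1}(D)$. By normality, this extension is $Y$.

Thus $Y$ is \'etale over $U$, and corresponds to a subgroup of $\Pi$. Since $P$ lifts, this subgroup contains $P_*\Gamma_C=\ker(\Pi\to\pi_1(X))$. Hence $Y$ is \'etale over $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: single}]
Choose $B$ defined over $k$ and disjoint from $\Sigma$. For a multiple $d$ of $d_0$, take $P$ and $\phi$ from Theorem~\ref{thm: multisection}, and let $k'$ be a field of definition of $P$. We apply Proposition~\ref{prop: criterion} over $L$ to the torsor $U\to B$ and to $P\colon C^\circ\to U$.

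The curve $C^\circ$ has the Hilbert property, by Hilbert's irreducibility theorem. The group $P_*\Gamma_C$ contains $\Lambda_0$, which has finite index in $\Lambda$. By Lemma~\ref{lemma: nolift}, $P$ lifts to none of the vertical $Y_i$. So all the hypotheses are satisfied.
\end{proof}

\subsection{Two fibrations}

\begin{proof}[Proof of Theorem~\ref{thm: double}]
We may enlarge $k$. By Lemma~\ref{lemma: pi1}(1), the universal cover $\tilde X\to X$ is finite and $\tilde X\to\PP^1$ has connected fibers. So $\tilde X$ is again a Calabi-Yau threefold with an abelian surface fibration with no multiple fibers. The Stein factorization of $\tilde X\dashrightarrow S$ satisfies the hypothesis on $g$. If $Y\to X$ is a ramified cover, every component of $Y\times_X\tilde X$ is ramified over $\tilde X$. Hence the Hilbert property for $\tilde X$ implies the weak Hilbert property for $X$. We may therefore assume that $X$ is simply connected, so that all its covers of degree at least two are ramified.

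The generic fiber of $g$ is birational to its Albanese torsor. After shrinking $S$, we obtain a torsor $V\to S$ as in \S\ref{subsec: torsors} which has a dense open subset $V^0$ in common with $X$. Normalization identifies covers of $V$ with covers of $X$, and this does not affect the lifting of points of $V^0$.

By hypothesis, $(f,g)\colon X\dashrightarrow\PP^1\times S$ is dominant. So there is a finite set $\Sigma$ such that, for $a\notin\Sigma$, the fiber $f^{-1}(a)$ is smooth, meets $V^0$ and dominates $S$. Take $k'$ and $\phi$ from Theorem~\ref{thm: single}. A cover which factors through $X_\phi$ is ramified along $f^{-1}(a)$ for every critical value $a$ of $\phi$. Consequently, \emph{no cover which is vertical for $g$ factors through $X_\phi$.}

Let $Y_i\to X_{k'}$ be finitely many covers of degree at least two. Let $W_j\to V$ be the \'etale covers given by Lemma~\ref{lemma: specialization} for the identity map of $V$. The $W_j$ are vertical for $g$. Theorem~\ref{thm: single} therefore gives a Zariski dense set of points $x\in V^0(k')$ which lift to no $W_j$ and to none of those $Y_i$ that are vertical for $g$.

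For each such $x$, the $k'$-points are dense in the fiber $V_{g(x)}$. If $g(x)$ lies in the open set $S'$ of Lemma~\ref{lemma: fiber}, the $k'$-points which lift to none of the $Y_i$ are dense in that fiber as well. The union of these fibers is dense in $V$, and the theorem follows.
\end{proof}

For a second fibration by K3 surfaces we have the following partial result.

\begin{prop}\label{prop: K3}
Let $g\colon X_{\bar k}\dashrightarrow\PP^1$ be birational to a non-isotrivial family of K3 surfaces. Suppose that the closure of a general fiber of $g$ meets a general fiber of $f$ in a smooth connected curve of genus at least two. Then $X$ has the potential Hilbert property.
\end{prop}

\begin{proof}
We use two results of \cite[Theorem 1.1 and \S4]{GM24}. First, a K3 surface with two elliptic fibrations has the potential Hilbert property. Second, the Picard lattice of a K3 surface with exactly one elliptic fibration is $\left(\begin{smallmatrix}0&a\\a&-2\end{smallmatrix}\right)$ for some $a$, or is one of $92$ lattices of rank at most $12$. Call these lattices \emph{exceptional}. In particular, a K3 surface of Picard number at least $13$ has two elliptic fibrations.

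We show that infinitely many members of the family over $\bar k$ have two elliptic fibrations. Work over a small closed disc on which the period map is an immersion. Let $M$ be the Picard lattice of the very general member, and let $H\in M$ be a polarization. We may assume that $M$ has rank at most $12$. Then $M^\perp$ is indefinite of rank at least $10$, so rational points are dense in the real quadric $\{\lambda\in M^\perp_\RR:\lambda^2=-H^2\}$. By Green's criterion, for a dense set of parameters some rational $\lambda$ on this quadric is algebraic. The corresponding members are elliptic, since $H+\lambda$ is isotropic. They are defined over $\bar k$, since their Picard number jumps.

Only finitely many exceptional lattices represent $H^2$. So if one of these members has exceptional Picard lattice, the orthogonal complement of $H$ in it has bounded discriminant, and contains a vector of bounded norm outside $M$. Over a compact disc, only finitely many such vectors become algebraic, each at finitely many points. This proves our assertion.

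Thus some fiber $G$ of $g$ has the potential Hilbert property and meets a general fiber $F$ of $f$ in a smooth connected curve of genus at least two. This curve is ample in $F$, so $\pi_1(G\cap F)\to\pi_1(F)$ is onto. Let $W$ be the smooth locus of $G\cap U$. For every dense open $B'\subset B$, the map $\pi_1(W\cap f^{-1}(B'))\to\pi_1(f^{-1}(B'))$ is then onto. Hence $W$ lifts to no vertical cover of $U$ of degree at least two, and Proposition~\ref{prop: criterion} applies.
\end{proof}

\section{The Gross-Popescu threefolds (types $(1,4)$ to $(1,10)$)}\label{sec: GP}

The examples treated in \cite{BHPT} are Calabi-Yau threefolds from \cite{GP01}, fibered in abelian surfaces of type $(1,e)$ with $e=4,5,6,7,8,10$. These fibrations have sections.

\begin{cor}
A general member of any of these six families, defined over a number field, has the potential weak Hilbert property. For $e=5,6,8$ it has the potential Hilbert property.
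\end{cor}

\begin{proof}
For $e\neq5$, a birational model has a second abelian surface fibration; see \cite{GP01} and \cite[\S5 and \S\S7--10]{BHPT}. For $e=5$, the threefold resolves a Horrocks-Mumford quintic. Let $H$ be the hyperplane class and $F$ a fiber. The quintics containing $F$ cut out the residual pencil $|5H-F|$. Its general member is birational to a non-minimal abelian surface of degree $15$ in $\PP^4$ \cite{Aur89, ADHPR}, whereas $F$ has degree $10$. So Theorem~\ref{thm: double} applies in every case. For $e=5,6,8$ the threefold is simply connected \cite[\S\S6, 7, 9]{BHPT}.
\end{proof}

The Hilbert property is a birational invariant. So it holds potentially for the nodal models of these three families: quintics in $\PP^4$, intersections of two cubics in $\PP^5$, and intersections of four quadrics in $\PP^7$. For $e=8$ the Mordell-Weil group of the generic fiber is finite \cite[\S9]{BHPT}.

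\section{Fiber products of rational elliptic surfaces}\label{sec: Schoen}

Let $R_1,R_2\to\PP^1$ be relatively minimal rational elliptic surfaces with a section, defined over a number field, whose singular fibers lie over disjoint sets of points. Then $X=R_1\times_{\PP^1}R_2$ is a simply connected Calabi-Yau threefold \cite{Sch88}.

\begin{cor}
The threefold $X$ has the potential Hilbert property.
\end{cor}

\begin{proof}
Over $\bar k$, each $R_i$ has a morphism $c_i\colon R_i\to\PP^1$ whose general fiber is a rational curve. By adjunction, this curve has degree two over the base of the elliptic fibration. The general fiber of $(c_1,c_2)\colon X\to\PP^1\times\PP^1$ is the fiber product of two such curves, so it is finite over that base. Its components have genus one, again by adjunction. Apply Theorem~\ref{thm: double} to the Stein factorization of $(c_1,c_2)$.
\end{proof}

\end{document}
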